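# Higher-rank graph C\*-algebras without finite alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farthing, Muhly and Yeend gave groupoid models and a uniqueness theorem for the C\*-algebras of finitely aligned higher-rank graphs. We remove finite alignment from these results. For every k-graph, and every P-graph over a submonoid of an amenable group, the universal Toeplitz and Cuntz–Krieger algebras are essential groupoid C\*-algebras. We characterise injectivity of homomorphisms and simplicity. A 2-graph with a simple, non-exact algebra shows that models of the original kind need not exist. We also compute the C\*-envelope of the operator algebra of every countable cancellative category.

## 1. Introduction

### Known results

For a finitely aligned k-graph Λ, Farthing, Muhly and Yeend [FMY] realise the Toeplitz and Cuntz–Krieger algebras as C\*-algebras of ample groupoids. They deduce that, under an aperiodicity condition (A), a homomorphism of $C^*(\Lambda)$ that kills no vertex projection is injective. They describe finite alignment as the apparent natural boundary of the subject. The strongest later results known to me are these.

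* For finitely aligned k-graphs, Lewin–Sims [LS] and Shotwell [Sh] characterised aperiodicity and simplicity. Starling [St] extended the Brown–Nagy–Reznikoff uniqueness theorem [BNR], which needs no aperiodicity, to the finitely aligned case. He used a general theorem that detects ideals of tight groupoid algebras modulo the singular ideal.
* Spielberg [Sp] attached groupoids to all left cancellative categories and gave presentations of their full C\*-algebras. The regular representation of the category need not be faithful on the reduced groupoid algebra [Sp, NS]. Jones [J] built amenable Hausdorff groupoids from the finitely aligned part of a k-graph.
* Sehnem [Se] identified C\*-envelopes of tensor algebras of product systems with reduced covariance algebras. Xin Li asked whether the C\*-envelope of the operator algebra of a category is its boundary quotient. Brix, Bruce and Dor-On [BBD] proved this for subcategories of groupoids, cancellative right LCM monoids and finitely aligned P-graphs.

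### Definitions

Throughout, Λ is a countable left cancellative category with vertex set $\Lambda^0$ and range and source maps $r,s$. Regard $\lambda\in\Lambda$ as the partial bijection $\alpha\mapsto\lambda\alpha$ of Λ. Let $S$ be the inverse semigroup generated by these maps and the empty map $0$. We write $g(\lambda)$ for a value of $g\in S$, and $g\lambda$ for a product in $S$.

The domain $D_g$ of $g$ is a right ideal, and $g(\lambda\alpha)=g(\lambda)\alpha$ for $\lambda\in D_g$. The ideals $D_g$ are called *constructible*. They include the principal ideals $\lambda\Lambda$ and are closed under finite intersections. A right ideal contained in $v\Lambda$ is *exhaustive* if it meets $\eta\Lambda$ for every $\eta\in v\Lambda$.

Let $P$ be a submonoid of a countable group Γ. A *P-graph* is a countable category with a functor $d:\Lambda\to P$ such that each factorisation $d(\lambda)=pp'$ lifts uniquely to a factorisation of λ. A P-graph is cancellative, and distinct paths of equal degree have no common extension. A k-graph is an $\mathbb N^k$-graph.

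Given operators $t_\lambda$ on a Hilbert space, put $q_\lambda=t_\lambda t_\lambda^*$ and $q(R)=\bigvee_{\lambda\in R}q_\lambda$. We call $t$ a *Toeplitz family* if:

* **(T1)** the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections, $t_\lambda^*t_\lambda=t_{s(\lambda)}$, and $t_\lambda t_\mu=t_{\lambda\mu}$ when $s(\lambda)=r(\mu)$;
* **(T2)** $q_\mu q_\nu=q(\mu\Lambda\cap\nu\Lambda)$ for all μ, ν.

It is a *Cuntz–Krieger family* if also:

* **(CK)** $\prod_{i=1}^n(t_v-q(D_i))=0$ whenever $D_1,\dots,D_n\subseteq v\Lambda$ are constructible and their union is exhaustive.

For a k-graph, (T2) is equivalent to the relation
$$t_\mu^*t_\nu=\sum_{(\alpha,\beta)\in\Lambda^{\min}(\mu,\nu)}t_\alpha t_\beta^*$$
of [FMY], with the sum converging strongly. This spatial form of Nica covariance appears in [F, RS]. Relation (CK) is the tightness relation of Exel [E] and Spielberg.

Let $\mathcal TC^*(\Lambda)$ and $C^*(\Lambda)$ be the universal algebras: the norm of a \*-polynomial is its supremum over all Toeplitz, respectively Cuntz–Krieger, families. Write $s_\lambda$ for the generators of $C^*(\Lambda)$. In a finitely aligned k-graph, constructible ideals are finite unions of principal ones [Sp, §3], so these are exactly the algebras of [FMY].

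Let $G$ and $\partial G$ be Spielberg's groupoid and its boundary reduction, recalled in §2. For finitely aligned k-graphs they are the groupoids of [FMY], whose full and essential algebras coincide. Let $L$ be the representation of $S$ on $\ell^2(\Lambda)$ by partial permutations, and let $\ell$ be the regular representation of Γ.

Finally, write $\mu\sim\nu$ if $s(\mu)=s(\nu)$ and $\mu\eta\Lambda\cap\nu\eta\Lambda\ne\emptyset$ for all $\eta\in s(\mu)\Lambda$. These are the cycline pairs of [BNR, St]. Following [LS], call Λ *aperiodic* if $\mu\sim\nu$ implies $\mu=\nu$. For finitely aligned k-graphs this is equivalent to (A) [LS, Sh]. Call Λ *cofinal* if for all $u,v\in\Lambda^0$ there are $g_1,\dots,g_n\in uSv$ with $\bigcup_i D_{g_i}$ exhaustive in $v\Lambda$.

### New results

None of the following assumes finite alignment.

**Theorem A (groupoid models).** *Let Λ be a P-graph, with Γ amenable. There are canonical isomorphisms*
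$$\mathcal TC^*(\Lambda)\cong C^*_{\rm ess}(G)\cong C^*(L_\lambda:\lambda\in\Lambda),\qquad C^*(\Lambda)\cong C^*_{\rm ess}(\partial G).$$

**Theorem B (uniqueness).** *Let Λ be as in Theorem A.*

1. *A \*-homomorphism π of $C^*(\Lambda)$ is injective if and only if*
$$\Big\|\sum_i c_i\,\pi(s_{\mu_i})\Big\|=\Big\|\sum_i c_i\,\ell_{d(\mu_i)}\Big\|$$
*for all $\mu_1\sim\dots\sim\mu_n$ and all scalars $c_i$. For a k-graph the right side is $\max_{z\in\mathbb T^k}|\sum_i c_iz^{d(\mu_i)}|$.*
2. *Λ is aperiodic if and only if every \*-homomorphism π with all $\pi(s_v)\ne0$ is injective.*
3. *$C^*(\Lambda)$ is simple if and only if Λ is aperiodic and cofinal.*

Here π is arbitrary: it need not preserve infinite joins.

For the next theorem, let $w_\lambda$ be the canonical generators of $\mathcal O=C^*_{\rm ess}(\partial G)$.

**Theorem C (general categories).** *Let Λ be any countable left cancellative category.*

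1. *A \*-homomorphism of $\mathcal O$ is injective if and only if it is isometric on $V_\lambda=\operatorname{span}\{w_\mu:\mu\sim\lambda\}$ for every λ.*
2. *If Λ is cancellative, then $\mathcal O$ is the C\*-envelope of $\mathcal A=\overline{\operatorname{span}}\{L_\lambda\}$, via $L_\lambda\mapsto w_\lambda$.*

Take the boundary quotient in Li's question to be $C^*_r(\partial G)$. Then, for countable cancellative categories, the answer is positive exactly when the singular ideal vanishes. In particular it is positive whenever $\partial G$ is Hausdorff. The next theorem shows that it can be negative.

**Theorem D (sharpness).** *There is an aperiodic one-vertex 2-graph Λ such that:*

1. *$C^*(\Lambda)$ is simple and not exact.*
2. *Neither $C^*(\Lambda)$ nor $\mathcal TC^*(\Lambda)$ is the full or reduced C\*-algebra of an étale groupoid, Hausdorff or not, in such a way that the generators are characteristic functions of compact open bisections.*
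3. *$C^*(\partial G)$ and $C^*_r(\partial G)$ are not simple. Nor is the algebra obtained by imposing (CK) only for finite exhaustive sets of paths, as in [FMY]. Thus Cuntz–Krieger uniqueness fails for all three.*

Amenability cannot be dropped from Theorem A either: for $\Lambda=P=\Gamma$ it asserts that $C^*(\Gamma)=C^*_r(\Gamma)$.

## 2. Groupoids and generic filters

Let $\mathcal B$ be the ring of subsets of Λ generated by the constructible ideals. Let $X$ be its space of ultrafilters, with basic compact open sets $\widehat E=\{\chi:E\in\chi\}$. Each $g\in S$ induces a homeomorphism $\widehat{D_g}\to\widehat{D_{g^{-1}}}$. The ample groupoid $G$ consists of the germs $[g,\chi]$, where $[g,\chi]=[h,\chi]$ if $g$ and $h$ agree on a member of χ. It is denoted $G_2(\Lambda)$ in [Sp].

Let $\partial X$ be the set of χ all of whose members contain a principal right ideal. This set is closed and invariant, and $\partial G$ is the reduction of $G$ to it. It is the tight spectrum, because for constructible $D_1,\dots,D_n\subseteq D$ the set $D\setminus\bigcup_i D_i$ contains no principal ideal exactly when the $D_i$ cover $D$ in Exel's sense.

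We use the following description of the essential algebra [KM, Proposition 7.18]. For a second countable étale groupoid with regular representations $\rho_\chi$, the algebra $C^*_{\rm ess}$ is the quotient of $C^*_r$ by the *singular ideal*. This ideal consists of those $a$ for which $\{\chi:\rho_\chi(a)\delta_\chi\ne0\}$ is meagre in the unit space.

Let $\mathbb CS$ be the semigroup algebra, with the zero of $S$ identified with $0$, and let $A$ be its enveloping C\*-algebra. Sending $g$ to the characteristic function of its set of germs maps $A$ onto $C^*_r(G)$ and onto $C^*_r(\partial G)$. Write $w:A\to\mathcal O$ for the resulting surjection, and $w_g=w(g)$. Define states on $A$ by $\varphi_\chi(a)=\langle\rho_\chi(a)\delta_\chi,\delta_\chi\rangle$.

Write $\mu\le\lambda$ if $\lambda\in\mu\Lambda$. A *filter* is a nonempty directed set $x\subseteq\Lambda$ closed under taking initial segments. Each $E\in\mathcal B$ contains either all or none of the sufficiently large elements of $x$. So $x$ determines a point of $X$, with which we identify it. For constructible $D$, we have $x\in\widehat D$ exactly when $x$ meets $D$.

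Consider the right ideal $\operatorname{Fix}g=\{\lambda\in D_g:g(\lambda)=\lambda\}$. The germ $[g,x]$ is a unit exactly when $x$ meets $\operatorname{Fix}g$. Hence
$$\varphi_x(g)=\begin{cases}1&\text{if }x\cap\operatorname{Fix}g\ne\emptyset,\\0&\text{otherwise,}\end{cases}\qquad\quad\varphi_x(a)=\lim_{\lambda\in x}\langle L(a)\delta_\lambda,\delta_\lambda\rangle.\tag{1}$$

Say that λ *decides* a right ideal $R$ if $\lambda\in R$ or $\lambda\Lambda\cap R=\emptyset$. Every λ has an extension deciding $R$, and all further extensions also decide $R$. If λ decides $R$, then a filter containing λ meets $R$ if and only if $\lambda\in R$. If λ decides $D_g$, then in $S$
$$g\lambda=g(\lambda)\quad\text{if }\lambda\in D_g,\qquad g\lambda=0\quad\text{otherwise}.\tag{2}$$

A filter is *generic* if, for each $g\in S$, it contains an element deciding both $D_g$ and $\operatorname{Fix}g$. Let $Y$ be the set of generic filters.

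**Lemma 1.** *Every λ belongs to a generic filter, and $Y$ is an invariant comeagre subset of $\partial X$.*

*Proof.* Extend λ repeatedly to decide the countably many relevant ideals in turn. The initial segments of these extensions form a generic filter.

Suppose $x\in Y$ meets $D_g$. Then $g\cdot x$ is the filter generated by $g(x\cap D_g)$. If $\lambda\in x\cap D_g$ decides $D_{hg}$ and $\operatorname{Fix}(g^{-1}hg)$, then $g(\lambda)$ decides $D_h$ and $\operatorname{Fix}h$. Thus $Y$ is invariant.

If $x\in Y\cap\widehat E$, choose $\lambda\in x\cap E$ deciding the finitely many constructible ideals from which $E$ is built. Then $\lambda\Lambda\subseteq E$. So $Y\subseteq\partial X$.

It follows that each set $\widehat{\lambda\Lambda}\cap\partial X$ is nonempty. By the definition of $\partial X$, every nonempty open subset of $\partial X$ contains such a set. So for each right ideal $R$, the set
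$$U_R=\bigcup_{\lambda\text{ decides }R}\widehat{\lambda\Lambda}\cap\partial X$$
is open and dense in $\partial X$.

Let χ lie in all the $U_{D_g}$ and $U_{\operatorname{Fix}g}$, and put $x=\{\lambda:\lambda\Lambda\in\chi\}$. If $D\in\chi$ is constructible, some $\lambda\in x$ decides $D$. As $\lambda\Lambda\cap D\in\chi$ is nonempty, $\lambda\in D$. Taking $D=\mu\Lambda\cap\nu\Lambda$ shows that $x$ is directed. Thus $x$ is a generic filter. It agrees with χ on constructible ideals, so $\chi=x$. ∎

**Lemma 2.** *Let $a\in A$.*

1. *$w(a)=0$ if and only if $\varphi_x(a^*a)=0$ for all $x\in Y$. So the $\varphi_x$, $x\in Y$, descend to a faithful family of states on $\mathcal O$.*
2. *$w$ factors through $L$.*
3. *If Λ is cancellative, then $C^*_{\rm ess}(G)\cong L(A)$ canonically.*

*Proof.* By (1) and genericity, $x\mapsto\varphi_x(g)$ is locally constant on $Y$. Hence $x\mapsto\varphi_x(a^*a)=\|\rho_x(a)\delta_x\|^2$ is continuous on $Y$. By Lemma 1 and Baire's theorem, it vanishes on a comeagre subset of $\partial X$ if and only if it vanishes on $Y$. This proves part 1. Part 2 follows from part 1 and (1).

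For part 3, argue as in Lemma 1 to see that the set of all filters is
$$\bigcap_{D\text{ constructible}}\Big((X\setminus\widehat D)\cup\bigcup_{\lambda\in D}\widehat{\lambda\Lambda}\Big).$$
This $G_\delta$ set contains the principal filters $x_\lambda=\{\mu:\mu\le\lambda\}$. These are dense in $X$, since $x_\lambda\in\widehat E$ whenever $\lambda\in E$.

By right cancellation, every $\lambda\in D_g$ decides $\operatorname{Fix}g$. Also $\varphi_x(g)=0$ off the clopen set $\widehat{D_g}$. So $x\mapsto\varphi_x(g)$ is locally constant on the set of all filters. Therefore $a$ vanishes in $C^*_{\rm ess}(G)$ if and only if $\varphi_{x_\lambda}(a^*a)=\|L(a)\delta_\lambda\|^2$ vanishes for all λ. ∎

**Lemma 3.** *Let $s(\mu)=s(\nu)=v$. Then $\mu\sim\nu$ if and only if $\mu\cdot x=\nu\cdot x$ for all $x\in Y$ containing $v$. In that case $w_\mu w_\mu^*=w_\nu w_\nu^*$.*

*Proof.* Suppose $\mu\sim\nu$ and $\eta\in x$. The generic filter $\mu\cdot x$ contains some $\mu\eta\zeta$ deciding $\nu\eta\Lambda$. Since $\mu\eta\zeta\Lambda$ meets $\nu\eta\zeta\Lambda$, we get $\nu\eta\le\mu\eta\zeta$. So $\nu\cdot x\subseteq\mu\cdot x$, and equality follows by symmetry.

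Conversely, given η, choose a generic $x\ni\eta$. Then $\mu\eta$ and $\nu\eta$ lie in one filter, so they have a common extension.

If $\mu\sim\nu$, then μ and ν therefore belong to the same generic filters. By (1), every $\varphi_x$ with $x\in Y$ vanishes on $(w_\mu w_\mu^*-w_\nu w_\nu^*)^2$. Apply Lemma 2. ∎

In particular, ∼ is an equivalence relation.

## 3. Proof of Theorem C

**Part 1.** We use the classical compression method of Cuntz and Krieger, arranged so that the compressed element involves no adjoints.

Suppose π is not injective. By Lemma 2 there are a positive $b\in\ker\pi$ and $x\in Y$ with $\varphi_x(b)=1$. Choose a finite sum $a=\sum_{g\in F}c_gg$ with $\|b-w(a)\|<1/3$. Choose $\lambda\in x$ deciding $D_g$ and $\operatorname{Fix}g$ for all $g\in F$. By (1),
$$|\varphi_y(a)|=|\varphi_x(a)|>2/3\quad\text{for every generic }y\ni\lambda.\tag{3}$$

Let $F_1=\{g\in F:\lambda\in D_g\}$. For $g\in F_1$ consider the two conditions
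$$g(\lambda)\sim\lambda,\qquad\qquad g(\lambda)\Lambda\cap\lambda\Lambda=\emptyset.$$
Each persists when λ is extended. If the first fails, some extension of λ satisfies the second. After finitely many extensions, every $g\in F_1$ satisfies one of them. The new λ need not lie in $x$, but $F_1$ is unchanged and (3) still holds.

By (2) and Lemma 3,
$$z:=w_\lambda w_\lambda^*\,w(a)\,w_\lambda=\sum_{g\in F_1,\ g(\lambda)\sim\lambda}c_g\,w_{g(\lambda)}\ \in V_\lambda.$$
Take a generic $y\ni\lambda$. Since $\varphi_y(w_\lambda w_\lambda^*)=1$,
$$\|z\|\ge|\varphi_y(zw_\lambda^*)|=|\varphi_y(a)|>2/3.$$
But $\|\pi(z)\|\le\|\pi(w(a)-b)\|<1/3$. So π is not isometric on $V_\lambda$. The converse is immediate. ∎

The next lemma is also used in §4. Testing norms on vectors of this kind is in the spirit of Sehnem's strong covariance (see [Se]).

**Lemma 4.** *Let Λ be cancellative and $a\in M_n(\mathbb CS)$. Let $\xi\in\ell^2(\Lambda v)^n$ be finitely supported. Suppose that each path in the support of ξ decides $D_g$ for each $g$ occurring in $a$. Then $\|L(a)\xi\|\le\|w(a)\|\,\|\xi\|$.*

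*Proof.* For finitely supported $\zeta\in\ell^2(\Lambda v)^n$, let $w_\zeta$ be the column obtained by replacing each $\delta_\mu$ by $w_\mu$. Fix a generic $x\ni v$. Right cancellation gives $\operatorname{Fix}(\nu^{-1}\mu)=\emptyset$ for distinct $\mu,\nu\in\Lambda v$. Hence $\varphi_x(w_\zeta^*w_\zeta)=\|\zeta\|^2$. By (2), $w(a)w_\xi=w_{L(a)\xi}$. Therefore
$$\|L(a)\xi\|^2=\varphi_x\big(w_\xi^*w(a)^*w(a)w_\xi\big)\le\|w(a)\|^2\|\xi\|^2.\qquad∎$$

**Part 2.** Every path decides $D_\mu=s(\mu)\Lambda$, and $\ell^2(\Lambda)$ is the direct sum of the reducing subspaces $\ell^2(\Lambda v)$. By Lemmas 2 and 4, the quotient map $L(A)\to\mathcal O$ is completely isometric on $\mathcal A$. So $\mathcal O$ is a C\*-cover of $\mathcal A$. The canonical surjection $\mathcal O\to C^*_{\rm env}(\mathcal A)$ is isometric on the image of $\mathcal A$, which contains every $V_\lambda$. By part 1 it is injective. ∎

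## 4. Proof of Theorem A

Let $t$ be a Toeplitz family on $\mathcal H$. We may assume $\sum_vt_v=1$. By (T2) the $q_\lambda$ commute, and $q(R)q(R')=q(R\cap R')$ for all right ideals $R,R'$.

**Lemma 5.** *The family $t$ extends to a representation of $A$. For $g\in S$ and every right ideal $R$,*
$$t_g^*t_g=q(D_g),\qquad t_g\,q(R)\,t_g^*=q\big(g(R\cap D_g)\big).\tag{4}$$

*Proof.* Take a word in the symbols $\mu^{\pm1}$ representing $g$, and let $T$ be the corresponding product of operators $t_\mu$ and $t_\mu^*$. By induction on its length, $Tt_\lambda=t_{g(\lambda)}$ for $\lambda\in D_g$. Also
$$t_\mu q(R)\mathcal H\subseteq q(\mu R)\mathcal H,\qquad t_\mu^*q(R)\mathcal H=t_\mu^*q(\mu\Lambda\cap R)\mathcal H\subseteq q(\mu^{-1}R)\mathcal H.$$
A second induction gives $T\mathcal H\subseteq q(D_{g^{-1}})\mathcal H$. Applied to the inverse word, this gives $T=Tq(D_g)$.

The spaces $t_\lambda\mathcal H$, $\lambda\in D_g$, span a dense subspace of $q(D_g)\mathcal H$. So $T$ depends only on $g$, and $t_g=T$ defines a \*-representation of $S$ with $t_0=0$. It sends the identity map of $D_g$ to $q(D_g)$. Finally, $t_g$ maps $q(R\cap D_g)\mathcal H$ isometrically onto the closed span of the spaces $t_{g(\lambda)}\mathcal H$, $\lambda\in R\cap D_g$. This proves (4). ∎

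Now let Λ be a P-graph. Each nonzero $g\in S$ has a degree $d(g)\in\Gamma$, determined by $d(g(\lambda))=d(g)d(\lambda)$. The next lemma replaces finite alignment.

**Lemma 6.** *For each nonzero $g\in S$ there is a right ideal $K_g$ of $P$ such that $d(D_g)\subseteq K_g$ and every λ with $d(\lambda)\in K_g$ decides $D_g$.*

*Proof.* For $g=\mu$ take $P$. For $g=\mu^{-1}$ take $d(\mu)P$, which works by unique factorisation. For a nonzero product take $K_{gh}=K_h\cap d(h)^{-1}K_g$, which contains $d(D_{gh})$. If $d(\lambda)\in K_{gh}$, then either $\lambda\Lambda$ misses $D_h$, or $\lambda\in D_h$ and $h(\lambda)$ decides $D_g$. In both cases λ decides $D_{gh}$. ∎

For $a\in\mathbb CS$, let $a^\circ$ be the sum of the terms whose degree is the identity of Γ.

**Proposition 7.** *We have $\|t(a^\circ)\|\le\|L(a)\|$. If $t$ satisfies (CK), then $\|t(a^\circ)\|\le\|w(a)\|$.*

*Proof.* Write $a^\circ=\sum_{g\in F}c_gg$ and $\Lambda^p=d^{-1}(p)$.

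*Step 1: reducing projections.* For a right ideal $K\subseteq P$, put $Q(K)=q(d^{-1}(K))$. Then
$$Q(K)=\bigvee_{p\in K}Q(pP),\qquad Q(pP)=\sum_{\lambda\in\Lambda^p}q_\lambda.$$
Each $g\in F$ preserves degrees. So (4), applied to $g$ and $g^{-1}$, shows that $Q(K)$ commutes with $t_g$. For $p\in P$ set
$$N_p=\bigcup\{K_g:g\in F,\ p\notin K_g\},\qquad E_p=Q(pP)\big(1-Q(N_p)\big).$$

We claim that $\bigvee_pE_p=1$. For $F_0\subseteq F$, let $K=P\cap\bigcap_{g\in F_0}K_g$ and $N=\bigcup_{g\in F\setminus F_0}K_g$. As $F_0$ varies, the projections
$$Q(K)(1-Q(N))=\bigvee_{p\in K}Q(pP)(1-Q(N))$$
sum to 1. A term on the right vanishes if $p\in N$, and equals $E_p$ otherwise. This proves the claim.

The $E_p$ commute with one another and with $t(a^\circ)$. Hence $\|t(a^\circ)\|=\sup_p\|t(a^\circ)E_p\|$.

*Step 2: the action on each piece.* Put
$$z_{p,v}=t_v-q\big(\{\alpha\in v\Lambda:p\,d(\alpha)\in N_p\}\big).$$
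By (4), $E_p=\sum_{\lambda\in\Lambda^p}t_\lambda z_{p,s(\lambda)}t_\lambda^*$. So $\delta_\lambda\otimes h\mapsto t_\lambda h$ defines a unitary
$$\bigoplus_v\ell^2(\Lambda^pv)\otimes z_{p,v}\mathcal H\longrightarrow E_p\mathcal H.$$

Let $g\in F$ and $\lambda\in\Lambda^pv$. If $\lambda\in D_g$, then $t_gt_\lambda=t_{g(\lambda)}$ with $g(\lambda)\in\Lambda^pv$. Suppose $\lambda\notin D_g$. If $p\in K_g$, then $D_{g\lambda}$ is empty by Lemma 6. If $p\notin K_g$, then every $\alpha\in D_{g\lambda}$ has $p\,d(\alpha)\in K_g\subseteq N_p$. In either case
$$q(D_{g\lambda})\,z_{p,v}=0\qquad(g\in F,\ \lambda\in\Lambda^pv\setminus D_g),\tag{5}$$
and so $t_gt_\lambda z_{p,v}=0$. Thus $t_g$ acts on each summand as $L(g)\otimes1$. Consequently
$$\|t(a^\circ)\|=\sup\big\{\|L(a^\circ)|_{\ell^2(\Lambda^pv)}\|:z_{p,v}\ne0\big\}.\tag{6}$$

If ξ is supported on paths of a single degree, then $L(a^\circ)\xi$ is the component of $L(a)\xi$ in that degree. So $\|L(a^\circ)\xi\|\le\|L(a)\xi\|$, and the first assertion follows.

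*Step 3: using (CK).* Suppose $z_{p,v}\ne0$, and let $\xi\in\ell^2(\Lambda^pv)$ be finitely supported. Consider the finitely many constructible ideals $D_{g\lambda}$ with $g\in F$ and $\lambda\in\operatorname{supp}\xi\setminus D_g$. By (5) and (CK), their union is not exhaustive. Choose $\eta\in v\Lambda$ with $\eta\Lambda$ disjoint from all of them. Extend η so that each $\lambda\eta$, $\lambda\in\operatorname{supp}\xi$, decides $D_g$ for every $g$ occurring in $a$.

Let $\xi'=\sum_\lambda\xi_\lambda\delta_{\lambda\eta}$. For $g\in F$ and $\lambda\in\operatorname{supp}\xi$, we have $\lambda\eta\in D_g$ exactly when $\lambda\in D_g$. Right multiplication by η is injective. So Lemma 4 gives
$$\|L(a^\circ)\xi\|=\|L(a^\circ)\xi'\|\le\|L(a)\xi'\|\le\|w(a)\|\,\|\xi\|.$$
Now apply (6). ∎

**Upper bounds for the universal norms.** The operators $\tilde t_\lambda=t_\lambda\otimes\ell_{d(\lambda)}$ form a Toeplitz family. Let τ be the canonical trace of $C^*_r(\Gamma)$. The positive map $\Phi=\mathrm{id}\otimes\tau$ is faithful on the minimal tensor product, and $\Phi(\tilde t(a))=t(a^\circ)$ for $a\in\mathbb CS$. By Proposition 7 and continuity,
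$$\|\Phi(\tilde t(a))\|\le\|L(a)\|\qquad(a\in A).$$
Applying this to $a^*a$ gives $\ker L\subseteq\ker\tilde t$.

Since Γ is amenable, its trivial representation extends to a character ε of $C^*_r(\Gamma)$, and $t=(\mathrm{id}\otimes\varepsilon)\circ\tilde t$. So every Toeplitz family factors through $L$. In the same way, every Cuntz–Krieger family factors through $w$.

**The bounds are attained.** The family $L$ is itself a Toeplitz family. With Lemma 2(3), this proves the statement about $\mathcal TC^*(\Lambda)$.

On $\ell^2(Y)$, define $o_g\delta_x=\delta_{g\cdot x}$ if $x$ meets $D_g$, and $o_g\delta_x=0$ otherwise. The $o_\lambda$ satisfy (T1), and $q(R)$ is the projection onto the span of the generic filters meeting $R$. Relation (T2) holds because filters are directed. For (CK), a generic filter containing $v$ has an element deciding all the $D_i$, and by exhaustiveness that element lies in one of them. So $o$ and $\tilde o$ are Cuntz–Krieger families.

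The vector state of $\tilde o$ at $\delta_x\otimes\delta_1$ takes the value 1 on $g$ if $d(g)=1$ and $g\cdot x=x$, and 0 otherwise. A filter contains at most one path of each degree, so this condition says that $x$ meets $\operatorname{Fix}g$. The state is therefore $\varphi_x$. By Lemma 2, $\ker\tilde o\subseteq\ker w$. Hence $C^*(\Lambda)\cong\mathcal O$, and $\tilde o$ is a faithful representation of it. ∎

## 5. Proof of Theorem B

Identify $s_\lambda$ with $w_\lambda$.

**Part 1.** If $\mu_1\sim\dots\sim\mu_n$, then by Lemma 3 the $o_{\mu_i}$ are all the same nonzero partial isometry. As $\tilde o$ is faithful,
$$\Big\|\sum_ic_is_{\mu_i}\Big\|=\Big\|o_{\mu_1}\otimes\sum_ic_i\ell_{d(\mu_i)}\Big\|=\Big\|\sum_ic_i\ell_{d(\mu_i)}\Big\|.$$
Apply Theorem C(1).

**Part 2.** If Λ is aperiodic, the condition in part 1 says that every $\pi(s_\mu)$ is nonzero. This holds when every $\pi(s_v)$ is nonzero. Conversely, let $\mu\sim\nu$ be distinct. Then $d(\mu)\ne d(\nu)$, so $s_\mu\ne s_\nu$. The representation $o$ kills $s_\mu-s_\nu$ but no $s_v$.

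**Part 3.** Let Λ be aperiodic and cofinal. By part 2, a nonzero ideal contains some $s_u$. Given $v$, take $g_i\in uSv$ as in the definition of cofinality. The ideal contains each $w_{g_i}$. By (CK) and (4), $\prod_i(s_v-w_{g_i}^*w_{g_i})=0$. So the ideal contains every $s_v$, and is the whole algebra.

Conversely, let $C^*(\Lambda)$ be simple. Then Λ is aperiodic by part 2. Given $u$ and $v$, there is a finite sum $b=\sum_ic_iw_{h_i}w_{g_i}$ with $h_i\in S$, $g_i\in uSv$ and $\|s_v-b\|<1$. Suppose some $\eta\in v\Lambda$ had $\eta\Lambda$ disjoint from all $D_{g_i}$. Then $(s_v-b)s_\eta=s_\eta$, which has norm one. This is impossible, so Λ is cofinal. ∎

## 6. Proof of Theorem D

### Construction

Let $H=\langle\sigma_1\rangle\times\langle\sigma_2\rangle\times\mathbb F_2$, where $\sigma_1,\sigma_2$ have order two. Let $Z$ be the countable $H$-set with the following orbits.

* For $i=1,2$, there are infinitely many two-point orbits *of type $i$*. On these, $\sigma_i$ swaps the points and the other two factors act trivially.
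* There are orbits $\mathbb F_2/N_n$, on which $\sigma_1,\sigma_2$ act trivially. Here $(N_n)$ is a decreasing sequence of finite-index normal subgroups with trivial intersection.

Let $I_0=H\sqcup Z$, with $H$ acting trivially on the copy of $H$, and let $I=I_0\sqcup\{*\}$. Take one vertex $v$, edges $e_i$ of degree $(1,0)$ and edges $f_i$ of degree $(0,1)$, for $i\in I$. Impose
$$e_if_j=\begin{cases}f_je_i&\text{if }i=*\text{ or }j=*,\\ f_ie_{i\cdot j}&\text{if }i\in H,\ j\in I_0,\\ f_ie_j&\text{if }i\in Z,\ j\in I_0.\end{cases}$$
These rules are a bijection between the words $e_if_j$ and the words $f_{i'}e_{j'}$. So they define a 2-graph Λ [KP, §6].

### Simplicity

Send $e_*$ to the letter 1, every other $e_i$ to the letter 0, and every $f_j$ to the empty word. This respects the relations, and gives a homomorphism β onto the free monoid on $\{0,1\}$.

If $\mu\sim\nu$, then $\beta(\mu)\omega$ and $\beta(\nu)\omega$ have a common extension for every word ω. This forces $\beta(\mu)=\beta(\nu)$. So $d(\mu)$ and $d(\nu)$ have equal first coordinates. The same argument with $f_*$ handles the second coordinates. Hence $\mu=\nu$, and Λ is aperiodic. A one-vertex graph is cofinal, so $C^*(\Lambda)$ is simple by Theorem B.

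### Non-exactness

For $h\in H$, the map $f_h^{-1}e_h\in S$ has domain $\bigcup_{j\in I_0}f_j\Lambda$ and sends $f_j\alpha$ to $e_{h\cdot j}\alpha$. Write 1 for the identity of $H$, and put $g_h=f_h^{-1}e_he_1^{-1}f_1$. Then
$$D_{g_h}=\bigcup_{j\in I_0}e_j\Lambda,\qquad g_h(e_j\alpha)=e_{h\cdot j}\alpha.$$
By Lemma 5, in any Toeplitz family $t_{g_h}$ is supported on $\bigoplus_{j\in I_0}t_{e_j}\mathcal H\cong\ell^2(I_0)\otimes\mathcal H$. It acts there as $\varpi(h)\otimes1$, where ϖ is the permutation representation.

Let $U_h$ be the image of $g_h$ in $C^*(\Lambda)$ or in $\mathcal TC^*(\Lambda)$. In either case $U_h\mapsto\varpi(h)$ extends to an isomorphism $C^*(U_h:h\in H)\cong C^*(\varpi(H))$. On each orbit one of $\sigma_1,\sigma_2$ acts trivially, so
$$U_1-U_{\sigma_1}-U_{\sigma_2}+U_{\sigma_1\sigma_2}=0.\tag{7}$$
Relations of this type are a familiar source of singular functions on non-Hausdorff groupoids.

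Exactness passes to subalgebras, so it suffices to show that $B=C^*(\varpi(\mathbb F_2))$ is not exact. We use Wassermann's argument [W]. The normalised vectors $\sum_{z\in\mathbb F_2/N_n}\delta_z\otimes\delta_z$ give states on $B\otimes_{\min}B$. These converge to a state ψ with $\psi(\varpi(h)\otimes\varpi(h'))=\delta_{h,h'}$.

The restriction of ψ to either factor has the regular representation as its GNS representation. So $C^*_r(\mathbb F_2)=B/J$ for an ideal $J$, and ψ vanishes on $J\otimes B$ and $B\otimes J$. The algebra $C^*_r(\mathbb F_2)$ is exact. If $B$ were also exact, ψ would descend to $C^*_r(\mathbb F_2)\otimes_{\min}C^*_r(\mathbb F_2)$. Summing over the two free generators and their inverses, Fell absorption and Kesten's theorem would give
$$4\le\Big\|\sum_h\ell_h\otimes\ell_h\Big\|=\Big\|\sum_h\ell_h\Big\|=2\sqrt3,$$
which is false. This proves part 1.

### No model by compact open bisections

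Fix a generic filter $x$. For an orbit $O$ of type 1 or 2, define a state on $C^*(\Lambda)$ by
$$\psi_O(c)=\tfrac12\sum_{z,z'\in O}\varphi_x(s_{e_{z'}}^*\,c\,s_{e_z}).$$

**Claim.** *For each $c$, the numbers $\psi_O(c)$ converge as $O$ runs through an enumeration of the orbits of both types.*

By density, it suffices to show that $\psi_O(w_g)$ is eventually constant for each $g\in S$. Write $g$ as a word in edges and their inverses. Choose a finite invariant set $Z_0\subseteq Z$ containing every index from $Z$ in that word.

Collapse $Z\setminus Z_0$ to a single fixed point ∞. Our construction then gives a 2-graph $\Lambda'$ and a degree-preserving homomorphism $\kappa:\Lambda\to\Lambda'$. Let $g'$ be the partial bijection of $\Lambda'$ given by the same word. Each edge in the word is the only preimage of its image. So λ begins with such an edge exactly when $\kappa(\lambda)$ does. By induction on the word,
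$$D_g=\kappa^{-1}(D_{g'}),\qquad\kappa(g(\lambda))=g'(\kappa(\lambda)).$$
In particular, $R=\{\alpha:e_z\alpha\in D_g\}$ does not depend on $z\in Z\setminus Z_0$. If $x$ misses $R$, then $\psi_O(w_g)=0$ for all $O$ outside $Z_0$.

Otherwise fix $\alpha\in x\cap R$. Enlarge $Z_0$ to contain the indices from $Z$ in a factorisation of α, and redefine κ accordingly. Let $O$ lie outside $Z_0$, and let $z,z'\in O$. By (1) and right cancellation, $\varphi_x(s_{e_{z'}}^*w_gs_{e_z})$ equals 1 if $g(e_z\alpha)=e_{z'}\alpha$, and 0 otherwise. For given $z$, at most one $z'$ satisfies this equation. We show that such a $z'\in O$ exists if and only if
$$g'(e_\infty\kappa(\alpha))=e_\infty\kappa(\alpha).\tag{8}$$

Necessity follows by applying κ. If (8) holds, unique factorisation gives $g(e_z\alpha)=e_{z'}\alpha$ for some $z'\in Z\setminus Z_0$. The paths with indices in $H\sqcup Z_0\sqcup O\sqcup\{*\}$ are closed under products and factorisation, so $g$ preserves them. Hence $z'\in O$.

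Condition (8) does not depend on $O$ or $z$, and the claim follows.

Now suppose $C^*(\Lambda)$ has a model as in part 2. As usual, the unit space is locally compact Hausdorff, and the convolution algebra embeds in both completions. Then $U_h=1_{B_h}$ for compact open bisections $B_h$. The projections $U_1$ and $p_z=s_{e_z}s_{e_z}^*$ are functions on the unit space.

By (7), the compact set of units $B_1$ is covered by the open sets $B_1\cap B_{\sigma_1}$ and $B_1\cap B_{\sigma_2}$. A partition of unity gives $c_i\in C_c(B_1\cap B_{\sigma_i})$ with $c_1+c_2=U_1$. These functions commute with every $p_z$ and satisfy $U_{\sigma_i}c_i=c_i$. If $\sigma_i\cdot z\ne z$, then
$$c_ip_z=p_zU_{\sigma_i}c_ip_z=p_zU_{\sigma_i}p_z\,c_i=0.$$
So $\psi_O(c_i)=0$ for $O$ of type $i$. Since $\psi_O(U_1)=1$, the value $\psi_O(c_1)$ is 0 for type 1 and 1 for type 2. This contradicts the claim.

The same proof applies to $\mathcal TC^*(\Lambda)$, after pulling back the states $\psi_O$. This proves part 2.

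### The three other candidates

By part 2, the canonical surjections of $C^*(\partial G)$ and $C^*_r(\partial G)$ onto $C^*(\Lambda)$ are not injective. So neither algebra is simple.

Let $E\subseteq\Lambda\setminus\{v\}$ be finite. Choose $z\in Z$ such that no path in $E$ begins with $e_z$ or $f_z$. Then $e_zf_z=f_ze_z$ has no common extension with any path in $E$. Thus every finite exhaustive set contains $v$, and imposing (CK) only for such sets yields $\mathcal TC^*(\Lambda)$.

On the other hand, $D_{g_1}\cup e_*\Lambda$ is exhaustive and omits $v$. So $L$ violates (CK) on $\delta_v$, and $\mathcal TC^*(\Lambda)\to C^*(\Lambda)$ is not injective. This proves part 3. ∎
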